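\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\begin{document}

\title{Comment on ``Causal Entropic Forces'':\\ the force due to elastic walls for every Tsallis index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Wissner-Gross and Freer \cite{Wis13} define a force as the gradient of the entropy of the paths open to a system over a time horizon $\tau$. In their simulations it drives a particle to the centre of a box. Canessa \cite{Can13} matched their formulas with those of a discrete thermodynamic model \cite{Can04}, which also admits the Tsallis entropy of index $q$. That correspondence is formal: it rewrites the gradient without evaluating it, and no limit connects the two theories. Here we take the limit for a confined Brownian particle and evaluate the force for every $q>0$. It obeys three different laws for $q<1$, $q=1$ and $q>1$, and we also find the crossover near $q=1$.

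Whether there is any force at all has been disputed. Kappen \cite{Kap13} showed that it vanishes in free space when the noise does not depend on the state. He argued that elastic walls change nothing, because a reflected path is the mirror image of a free one. For paths of positions this last step fails. Reflection sends different free paths to the same confined path, and so destroys entropy. We compute the loss, and we prove that in a box it pushes the particle toward the centre at every time step and horizon.

Our discretized model is as follows. Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain, with surface measure $\sigma$, outer normal $\nu$ and distance to the wall $\delta(x)$. Let $p_t(x,y)$ be the transition density of reflecting Brownian motion in $\Omega$ with generator $\frac12\Delta$, and let $P_t$ be its semigroup. Write $g_t$ for the free Gaussian density of variance $t$ per coordinate. In a box, $p_t$ is exactly the law of a Gaussian step folded back by elastic collisions. We record the position at $n$ times spaced by $\e=\tau/n$. Starting from $x_0=x$, put
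\[
\Pr=\prod_{j=1}^n p_\e(x_{j-1},x_j),\qquad Z_q(x)=\int_{\Omega^n}{\Pr}^{\,q}\,dx_1\cdots dx_n .
\]
With $k_B=1$, the Tsallis and R\'enyi entropies are $S_q=(1-Z_q)/(q-1)$ and $R_q=\ln Z_q/(1-q)$. At $q=1$ both become the Shannon path entropy. We study
\[
F_q=T_c\nabla R_q ,
\]
where $T_c>0$ is the causal temperature. Thus $F_1$ is the force of \cite{Wis13}, and the Tsallis force is $T_c\nabla S_q=Z_qF_q$.

Two constants, both defined on a half-line, enter the answer. The first is
\begin{equation}\label{kappa}
\kappa=\int_0^\infty D_0(s)\,ds\approx0.77,\qquad D_0(s)=\int_\R g_1(r-s)\ln(1+e^{-2rs})\,dr .
\end{equation}
The second, for $q>1$, is the norm $\Lambda_q$ of the operator $\bar K$ on $L^2(0,\infty)$ with kernel
\[
\bar k(r,s)=[g_1(r-s)+g_1(r+s)]^q\Big/\int_\R g_1^q .
\]

\head{Theorem.}{\it Fix $\tau>0$ and let $\e=\tau/n\to0$.

{\rm(a)} Let $0<q<1$. Then, locally uniformly in $\Omega$,
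\[
F_q(x)\to\frac{T_c}{1-q}\,\nabla\ln u(\tau/q,x),
\]
where $u(t,x)$ is the probability that Brownian motion started at $x$ has not reached the wall by time $t$.

{\rm(b)} Let $q$ vary with $\e$ so that $(1-q)/\sqrt\e\to\beta\in\R$; the value $q=1$ is allowed. Then, locally uniformly in $\Omega$,
\[
\sqrt\e\,F_q(x)\to-T_c\,\frac{\nabla v(\tau,x)}{1-\beta v(\tau,x)},
\]
where $v$ is the unique continuous solution on $[0,\tau]\times\bar\Omega$ of
\begin{equation}\label{volt}
v(t,x)=\kappa\int_0^t\!\int_{\partial\Omega}p_{t-s}(x,y)\,[1-\beta v(s,y)]\,\sigma(dy)\,ds .
\end{equation}
In particular $\sqrt\e\,F_1\to-\kappa T_c\nabla\ell(\tau,\cdot)$, where $\ell(t,x)=\int_0^t\int_{\partial\Omega}p_s(x,y)\,\sigma(dy)\,ds$ is the mean local time on the wall.

{\rm(c)} Let $q>1$. Suppose that $\partial\Omega$ is connected and $C^1$, or that $\Omega$ is an interval. Then $\Lambda_q>1$, and at every $x\in\Omega$ with a unique nearest wall point,
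\[
\sqrt\e\,F_q(x)\to\frac{T_c\,\gamma_q}{q-1}\,\nabla\delta(x),\qquad\gamma_q=\sqrt{2q\ln\Lambda_q}.
\]}

Equation (\ref{volt}) is the heat equation with zero initial data and the Robin condition $\frac12\partial_\nu v=\kappa(1-\beta v)$. So the same reflecting wall is seen as absorbing for $q<1$, as partially absorbing or emitting in the crossover, and as binding for $q>1$. The real force points away from the binding wall in (c) because of the factor $1/(1-q)$ in $R_q$.

Several earlier ideas are related. Causal entropic agents have been studied numerically, for example in \cite{Hor19}. The small-time entropy of a heat kernel was expanded in \cite{Men22} for manifolds without boundary. Raising transition probabilities to a power is the thermodynamic formalism of Markov processes \cite{Lec07}. The transition at $q=1$ is of the depinning type \cite{Fis84}, and boundary transitions driven by a R\'enyi index occur in quantum chains \cite{Ste11}. Killing with probability of order $\sqrt\e$ per collision is known to give a Robin condition \cite{Sin08}. We know of no earlier derivation of any of the three force laws.

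\medskip
We now give the proofs. Below, $c$ and $C$ are positive constants independent of $\e$ that may change from line to line, and $\ip{\cdot}{\cdot}$ is the $L^2$ product. Functions on $\Omega$ are extended by zero. We use standard interior estimates for the heat equation and two published results.

First \cite{Bas91,Dav89,Gyr11}, $p_t$ is symmetric and is continuous on $(0,\infty)\times\bar\Omega^2$. On bounded time intervals it satisfies
\begin{equation}\label{gauss}
p_t\ge c\,t^{-d/2}e^{-C|x-y|^2/t},\qquad p_t+t|\partial_tp_t|\le C\,t^{-d/2}e^{-c|x-y|^2/t}.
\end{equation}
Second \cite{Sou06}, if $0<w\le M$ solves the heat equation in $[t-r^2,t]\times B(x,r)$, then
\begin{equation}\label{sz}
|\nabla\ln w(t,x)|\le Cr^{-1}\,[1+\ln(M/w(t,x))].
\end{equation}

Put $a=\e^{d/2}p_\e(x,y)$, $b=\e^{d/2}g_\e(x-y)$ and $I_q=\int_{\R^d}g_1^q=q^{-d/2}(2\pi)^{d(1-q)/2}$. Let $K$ be the symmetric operator on $L^2(\Omega)$ with kernel $k=\e^{-d/2}a^q/I_q$. Its free counterpart $G$ has kernel $\e^{-d/2}b^q/I_q=g_{\e/q}(x-y)$. With $u_j=K^j1$,
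\begin{equation}\label{transfer}
Z_q=\big(I_q\,\e^{d(1-q)/2}\big)^n\,u_n,\qquad F_q=\frac{T_c}{1-q}\nabla\ln u_n\quad(q\ne1).
\end{equation}
Let $\Psi_q(s)=(s^q-s)/(1-q)$ and $\Psi_1(s)=-s\ln s$, and define
\[
D(x)=I_q^{-1}\e^{-d/2}\int_{\R^d}[\Psi_q(b)-\Psi_q(a)]\,dy .
\]
Since $a$ and $b$ have the same integral, $1-K1=(1-q)D$. At $q=1$, $D(x)$ is the entropy of a free step minus that of a reflected step from $x$.

The first lemma confines the effect of the wall to a layer of width $\sqrt\e$. Write $\omega_t(x,y)=e^{-c(\delta(x)^2+|x-y|^2)/t}$.

\head{Lemma 1.}{\it For $x\in\Omega$, $y\in\R^d$ and bounded $t$,
\begin{equation}\label{feel}
|p_t-g_t|+t\,|\partial_t(p_t-g_t)|\le Ct^{-d/2}\omega_t(x,y).
\end{equation}
Let $\Phi$ be either $s\mapsto s^q$ or $\Psi_q$. Then $|\Phi(a)-\Phi(b)|\le C\omega_\e(x,y)$. For $x$ in a compact subset of $\Omega$, also
\[
|\nabla_x[\Phi(a)-\Phi(b)]|\le Ce^{-c(1+|x-y|^2)/\e}.
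\]
The constants are uniform for $q$ in compact subsets of $(0,\infty)$.}

\smallskip\noindent{\it Proof.}
If $|x-y|\ge\delta(x)/2$ or $t\ge\delta(x)^2$, the bound on $|p_t-g_t|$ follows from (\ref{gauss}). Otherwise consider $p_s(z,y)-g_s(z-y)$ for $z\in B(x,\delta(x))$ and $s\le t$. It solves the heat equation with zero initial data. On the boundary sphere it is at most $Ct^{-d/2}e^{-c\delta(x)^2/t}$ in modulus, so the maximum principle gives the bound. When $\delta(x)\ge2\sqrt t$, interior estimates give the same bound for $t\,\partial_t(p_t-g_t)$ and for $\sqrt t\,\nabla_x(p_t-g_t)$. When $\delta(x)<2\sqrt t$, the time derivative is covered by (\ref{gauss}).

On bounded intervals, $|\Phi^{(i)}(s)|\le Cs^{\theta-i}$ for $i=0,1,2$ and some $\theta\in(0,1)$. For $\Psi_q$ this follows from $\Psi_q(s)=-\int_0^1s^{1+r(q-1)}\ln s\,dr$. Hence $|\Phi(a)-\Phi(b)|\le C|a-b|^\theta\le C\omega_\e$.

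Now let $x$ lie in a compact set. If $|x-y|\le\eta$, then $b\ge ce^{-\eta^2/2\e}$, whereas $|a-b|+|\nabla_x(a-b)|\le Ce^{-c/\e}$. For a small enough fixed $\eta$, the chain rule gives the gradient bound. If $|x-y|>\eta$, then (\ref{gauss}) and (\ref{sz}) with $r^2=\e/2$ give $|\nabla_xa|\le C\e^{-3/2}a$. Thus $|\nabla_x\Phi(a)|\le C\e^{-3/2}a^\theta$, which is small enough, and $\nabla_x\Phi(b)$ is bounded directly. $\square$

\medskip
In particular $|D|\le Ce^{-c\delta^2/\e}$, and $D$ and $\nabla D$ are $O(e^{-c/\e})$ on compact subsets of $\Omega$.

Next we magnify the layer. Flattening a Lipschitz wall at almost every point is an idea also used for heat traces \cite{Bro93}. Let $H=\{\xi_d>0\}$, and let $\zeta^*$ be the mirror image of $\zeta$ in $\partial H$. Consider maps $\iota(\xi)=z_\e+\sqrt\e\,O_\e\xi$ with $z_\e\in\partial\Omega$ and $O_\e$ orthogonal. Call them {\it flat} if, on every bounded set and for every $\eta>0$, the sets $\iota^{-1}\Omega$ and $H$ eventually differ only within the slab $|\xi_d|<\eta$.

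\head{Lemma 2.}{\it For flat maps, $a(\iota\xi,\iota\zeta)\to g_1(\xi-\zeta)+g_1(\xi-\zeta^*)$ locally uniformly on $H\times H$. Moreover, if $\e\to0$ and $q\to1$, then for every $f\in C(\bar\Omega)$,
\begin{equation}\label{wall}
\e^{-1/2}\int_\Omega Df\,dx\to\kappa\int_{\partial\Omega}f\,d\sigma .
\end{equation}}

\noindent{\it Proof.}
Fix $\xi\in H$ and put $w_\e(t,\zeta)=\e^{d/2}p_{\e t}(\iota\xi,\iota\zeta)$ for $0<t<2$. By (\ref{gauss}) and interior estimates, a subsequence converges with its derivatives, locally uniformly in $(0,2)\times H$, to a function $w$. The energy identity bounds $\int_{t_1}^2\int|\nabla w_\e|^2$ by $\|w_\e(t_1)\|_2^2\le C(t_1)$. For $\varphi\in C_c^\infty((0,2)\times\R^d)$ the Neumann condition gives
\[
\int\!\!\int_{\iota^{-1}\Omega}\big(w_\e\,\partial_t\varphi-\tfrac12\nabla w_\e\cdot\nabla\varphi\big)=0 .
\]
By the Cauchy--Schwarz inequality, the slab $|\zeta_d|<\eta$ contributes $O(\sqrt\eta)$. The identity therefore holds for $w$ on $H$, so the even extension of $w$ solves the heat equation in $\R^d$. By (\ref{feel}), it differs from $g_t(\cdot-\xi)+g_t(\cdot-\xi^*)$ by a bounded solution that tends to zero uniformly as $t\to0$. That difference vanishes, which identifies the limit. Interior estimates in both variables make the convergence locally uniform.

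By a partition of unity, it suffices to prove (\ref{wall}) in a chart where $\Omega=\{x_d>\varrho(x')\}$ with $\varrho$ Lipschitz. Put $x=(x',\varrho(x')+\sqrt\e s)$. Then $\delta(x)\ge c\sqrt\e s$, so $|D(x)|\le Ce^{-cs^2}$. For almost every $x'$ the function $\varrho$ is differentiable, and the maps centred at $(x',\varrho(x'))$ and aligned with the normal are flat. The point $x$ then has rescaled height $s/J$, where $J=(1+|\nabla\varrho(x')|^2)^{1/2}$.

By dominated convergence, $D(x)$ tends to the entropy lost by folding a unit Gaussian centred at that height. Tangential directions cancel, and $g_1(r+s)/g_1(r-s)=e^{-2rs}$, so this loss is $D_0(s/J)$. Integration over $s$ gives $\kappa J$, and $J\,dx'=d\sigma$. $\square$

\medskip
The last lemma turns convergence of entropies into convergence of forces. Fix $x_0$ and $r$ with $\delta(x_0)>4r$. Fix a smooth cutoff $0\le\chi\le1$, supported in $B(x_0,3r)$ and equal to $1$ on $B(x_0,2r)$.

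\head{Lemma 3.}{\it Suppose $w_{j+1}=Kw_j+f$, where $|f|+|\nabla f|\le Ce^{-c/\e}$ on $B(x_0,3r)$. Let $\partial$ be the identity or a first derivative in $x$. For $x\in B(x_0,r)$ and $1\le m\le n$,
\[
\Big|\partial w_n(x)-\int\partial g_{m\e/q}(x-y)\,\chi(y)\,w_{n-m}(y)\,dy\Big|\le Ce^{-c/(m\e)}\Big(1+\max_{j\le n}\|w_j\|_1\Big).
\]}

\noindent{\it Proof.}
Put $\psi_j(y)=\partial g_{j\e/q}(x-y)$ and $\Gamma_j=\chi\psi_j$. Then $G\psi_j=\psi_{j+1}$ and $\|\psi_j\|_1\le C\e^{-1/2}$. By Lemma 1,
\[
\partial w_n(x)=\ip{\Gamma_1}{w_{n-1}}+O(e^{-c/\e})(1+\|w_{n-1}\|_1).
\]
By the symmetry of $K$,
\[
\ip{\Gamma_j}{w_{n-j}}-\ip{\Gamma_{j+1}}{w_{n-j-1}}=\ip{K\Gamma_j-\Gamma_{j+1}}{w_{n-j-1}}+O(e^{-c/\e}).
\]
It therefore suffices to show $|K\Gamma_j-\Gamma_{j+1}|\le C\e\,e^{-c/(j\e)}$ on $\Omega$ and to sum over $j<m$.

Lemma 1 gives $(K-G)\Gamma_j=O(e^{-c/\e})$. What remains is the commutator $G(\chi\psi_j)-\chi G\psi_j$. Split $\psi_j$ with a smooth cutoff equal to $1$ on $B(x_0,4r/3)$ and supported in $B(x_0,5r/3)$. For the inner part the commutator involves only steps longer than $r/3$, so it is $O(e^{-c/\e})$. The outer part has $C^2$ norm at most $Ce^{-c/(j\e)}$, and we apply $\|G\varphi-\varphi\|_\infty\le C\e\|\varphi\|_{C^2}$ to both terms. $\square$

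\head{Proof of (a).}
The main point is that, whatever its shape, the wall acts at least as a fixed fraction of an absorbing wall.

We start from Davies' weighted estimate \cite{Dav89}. For $\lambda\in\R^d$ and $f_t=P_tf$,
\[
\frac{d}{dt}\int e^{2\lambda\cdot x}f_t^2=-\int e^{2\lambda\cdot x}\big(|\nabla f_t|^2+2f_t\,\lambda\cdot\nabla f_t\big)\le|\lambda|^2\int e^{2\lambda\cdot x}f_t^2 .
\]
Hence the kernel $e^{\lambda\cdot(x-y)}p_\e(x,y)$ has operator norm at most $e^{\e|\lambda|^2/2}$. Average over a centred Gaussian $\lambda$ with variance $(1-q)/\e$ per coordinate. The mean of $e^{\e|\lambda|^2/2}$ is $q^{-d/2}$, so the kernel
\[
A(x,y)=q^{d/2}\,e^{(1-q)|x-y|^2/2\e}\,p_\e(x,y)
\]
has norm at most $1$. Direct substitution shows that $k=A^q\,g_{\e/q}^{1-q}$. By the weighted arithmetic--geometric mean inequality, $k\le qA+(1-q)g_{\e/q}$. Therefore $\|K\|\le1$, and
\begin{equation}\label{key}
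(1-q)\ip{f}{(1-G)f}\le\ip{f}{(1-K)f}\qquad\mbox{for }f\ge0 .
\end{equation}

Apply this to $f_j=u_j+u_{j+1}=(1+K)u_j$. By the spectral theorem,
\[
\ip{f_j}{(1-K)f_j}=\ip{u_j}{(1+K)(1-K^2)u_j}\le2\big(\|u_j\|_2^2-\|u_{j+1}\|_2^2\big).
\]
Summing over $j$ and using the unitary Fourier transform gives
\begin{equation}\label{energy}
\e\sum_{j\ge0}\int_{\R^d}\frac{1-e^{-\e|\xi|^2/2q}}{\e}\,|\hat f_j(\xi)|^2\,d\xi\le\frac{2|\Omega|}{1-q}.
\end{equation}

For $\varphi\in C_c^\infty(\Omega)$, Lemma 1 gives $(K\varphi-\varphi)/\e\to\Delta\varphi/2q$ uniformly. Thus
\[
\ip{u_{j+1}-u_j}{\varphi}=\frac{\e}{2q}\ip{u_j}{\Delta\varphi}+o(\e).
\]
Along a subsequence, therefore, $u_{\lfloor t/\e\rfloor}$ converges weakly in $L^2$, uniformly for $t\in[0,\tau]$. The limit $U(t)$ is weakly continuous, with $U(0)=1$ and $\partial_tU=\Delta U/2q$ in $\Omega$.

Restrict (\ref{energy}) to $|\xi|\le M$, use weak lower semicontinuity, and let $M\to\infty$. This gives $U\in L^2(0,\tau;H^1(\R^d))$. Since $U$ vanishes outside the Lipschitz domain $\Omega$, it lies in $L^2(0,\tau;H^1_0(\Omega))$. Uniqueness for the Dirichlet problem gives $U(t)=u(t/q,\cdot)$, so the whole sequence converges.

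Finally apply Lemma 3 with $m\e\to s$, and then let $s\to0$. Because $U$ is smooth in the interior, $u_n\to U(\tau)$ and $\nabla u_n\to\nabla U(\tau)$ locally uniformly. Since $U(\tau)>0$, (\ref{transfer}) proves (a). $\square$

\head{Proof of (b).}
Put $\beta_\e=(1-q)/\sqrt\e$, and define $v_0=0$ and $v_{j+1}=Kv_j+\sqrt\e\,D$. Induction gives $u_j=1-\beta_\e v_j$. At $q=1$, the chain rule for entropy used in \cite{Kap13} gives $R_1=\frac{nd}2\ln(2\pi e\e)-v_n/\sqrt\e$. In both cases,
\begin{equation}\label{Fv}
\sqrt\e\,F_q=-T_c\,\nabla v_n/(1-\beta_\e v_n).
\end{equation}

Let $E=K-P_{\e/q}$. Its kernel is
\[
\e^{-d/2}\Big[\frac{1-q}{I_q}\big(\Psi_q(a)-\Psi_q(b)\big)+(I_q^{-1}-1)(a-b)\Big]-\int_\e^{\e/q}\partial_t(p_t-g_t)\,dt .
\]
By Lemma 1 this is at most $C\sqrt\e\,\e^{-d/2}\omega_\e(x,y)$ in modulus. Also $E1=-\beta_\e\sqrt\e\,D$. Iterating the recursion gives
\begin{equation}\label{duh}
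v_j=\sum_{i<j}P_{(j-1-i)\e/q}\,\big(Ev_i+\sqrt\e\,D\big).
\end{equation}
For a Lipschitz wall, $|B(x,r)\cap\{\delta<s\}|\le Csr^{d-1}$ and $\sigma(B(x,r))\le Cr^{d-1}$. With (\ref{gauss}) these imply
\begin{equation}\label{layer}
\|P_t\,e^{-c\delta^2/\e}\|_\infty\le C\sqrt{\frac{\e}{t+\e}},\qquad\int_{\partial\Omega}p_t(x,y)\,\sigma(dy)\le\frac C{\sqrt t}.
\end{equation}
By the second bound, (\ref{volt}) is a contraction in the norm $\sup e^{-Mt}|v|$ for large $M$. It therefore has a unique continuous solution, which solves the heat equation in the interior.

Put $V_i=v(i\e,\cdot)$. Since $v$ is uniformly continuous,
\[
EV_i+\sqrt\e\,D=\sqrt\e\,D\,(1-\beta V_i)+o(\sqrt\e)\,e^{-c\delta^2/\e}.
\]
Substitute $V_i$ for $v_i$ on the right of (\ref{duh}). By (\ref{layer}), the error terms sum to $o(1)$, and the terms with $(j-i)\e\le\eta$ contribute $O(\sqrt\eta)$. So does the part $t-s\le\eta$ of (\ref{volt}). In the other terms, the functions $y\mapsto p_t(x,y)[1-\beta v(s,y)]$ form a relatively compact family in $C(\bar\Omega)$. Thus (\ref{wall}) applies uniformly and yields a Riemann sum for (\ref{volt}). Letting $\eta\to0$, the right side equals $V_j+o(1)$, uniformly in $j\le n$ and $x$.

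Subtracting, and using (\ref{layer}) again,
\[
\|v_j-V_j\|_\infty\le o(1)+C\e\sum_{i<j}\frac{\|v_i-V_i\|_\infty}{\sqrt{(j-i)\e}}.
\]
Multiply by $e^{-Mj\e}$ and take the maximum over $j$. For large $M$ the sum is absorbed by the left side, so $\max_{j\le n}\|v_j-V_j\|_\infty\to0$.

Lemma 3, used as in (a), now gives $\nabla v_n\to\nabla v(\tau,\cdot)$ locally uniformly. The function $1-\beta v$ is a limit of the nonnegative $u_j$ and starts from $1$. It is positive in $\Omega$ by the strong maximum principle, and (\ref{Fv}) proves (b). $\square$

\head{Proof of (c).}
Write $\Lambda=\Lambda_q$, $\gamma=\gamma_q$ and $\Lambda_\e=\|K\|$. We show that the paths bind to the wall, find the cost of reaching it, and then differentiate.

\smallskip{\it Step 1: $\Lambda_\e\to\Lambda>1$.}
Since $q>1$, $\bar k$ strictly exceeds the Neumann kernel $g_{1/q}(r-s)+g_{1/q}(r+s)$. Call the operator of the latter $\bar P$. For $f(s)=e^{-\eta s}$ we have $\ip f{(1-\bar P)f}\le\|f'\|_2^2/2q=\eta/4q$. On the other hand, $\ip f{(\bar K-\bar P)f}$ increases to a positive limit as $\eta\downarrow0$. Hence $\Lambda>1$.

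On a $C^1$ wall, maps aligned with the normal are flat for every sequence of centres. By Lemma 2 the rescaled kernel $k$ tends to
\begin{equation}\label{half}
\bar k(\xi_d,\zeta_d)\,g_{1/q}(\xi'-\zeta'),
\end{equation}
whose operator norm on $L^2(H)$ is $\Lambda$. Compactly supported test functions give $\liminf\Lambda_\e\ge\Lambda$.

For the converse we use IMS localization \cite{Cyc87}. Take smooth $\chi_i$ supported in balls of radius $M\sqrt\e$, with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le C/(M^2\e)$. Then $0\le1-\sum\chi_i(x)\chi_i(y)\le C|x-y|^2/(M^2\e)$, so
\[
\ip f{Kf}\le\sum_i\ip{\chi_if}{K\chi_if}+CM^{-2}\|f\|_2^2 .
\]
On any sequence of such balls, a subsequence of the rescaled kernels converges boundedly almost everywhere, hence in Hilbert--Schmidt norm. The limit is a restriction of (\ref{half}) or of $g_{1/q}$. Thus $\limsup\Lambda_\e\le\Lambda+CM^{-2}$ for every $M$.

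\smallskip{\it Step 2: upper bound.}
We use an exponential barrier in the manner of Agmon \cite{Agm82}. Fix $0<\gamma'<\gamma$, $1<\Lambda'<\Lambda$ and $\eta>0$. By mollification choose a smooth $\tilde\delta$ with $|\nabla\tilde\delta|\le1$ and $|\tilde\delta-\delta|\le\eta$. Put $w=e^{-\gamma'\tilde\delta/\sqrt\e}$.

On $\{\delta\ge\eta\}$, Lemma 1 gives $Kw/w\le e^{\gamma'^2/2q}+o(1)\le\Lambda_\e$ and $K1\le\Lambda'$ for small $\e$. On all of $\Omega$, the Cauchy--Schwarz inequality gives $u_j\le C\e^{-d/4}\Lambda_\e^j$. Use the first bounds on $\{\delta\ge\eta\}$ and the last on $\{\delta<\eta\}$. Induction on $j$ then yields
\[
u_j\le C\e^{-d/4}e^{2\gamma'\eta/\sqrt\e}\Lambda_\e^j\,w+\Lambda'^j .
\]
For $j\ge n/2$ the last term is at most $\Lambda_\e^je^{-c/\e}$. Letting $\gamma'\to\gamma$ and $\eta\to0$, we obtain, uniformly in $x$ and in $n/2\le j\le n$,
\begin{equation}\label{upper}
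\sqrt\e\,\ln\big(u_j(x)/\Lambda_\e^j\big)\le-\gamma\delta(x)+o(1).
\end{equation}

\smallskip{\it Step 3: lower bound.}
The kernel $k$ is continuous and positive on $\bar\Omega^2$. It has an eigenfunction $\phi>0$ with eigenvalue $\Lambda_\e$ and $\max\phi=1$, so $u_j\ge\Lambda_\e^j\phi$.

By (\ref{gauss}), $k\ge c\,p_{c\e}$. Hence the kernel of $K^{m_0}$ is at least $c^{m_0}p_{m_0c\e}$. For a large fixed $m_0$, its value at $(x,\cdot)$ dominates a constant times $k(y,\cdot)$ whenever $|x-y|\le\sqrt\e$. For such pairs $\phi(y)\le C\phi(x)$, and chaining gives
\begin{equation}\label{har}
\phi(y)\le Ce^{C|x-y|/\sqrt\e}\,\phi(x)\qquad(x,y\in\bar\Omega).
\end{equation}

We now sharpen the exponent. For a nonzero $f\ge0$ in $C_c(\R^d)$ and a rotation $O$, let $f_x(z)=f(O^{-1}(z-x)/\sqrt\e)$. From $\Lambda_\e^m\ip{f_x}{\phi}=\ip{f_x}{K^m\phi}$ and (\ref{har}),
\begin{equation}\label{ratio}
\frac{\phi(y)}{\phi(x)}\le\frac{C_f\,\Lambda_\e^m}{\e^{-d/2}\ip{f_x}{K^mf_y}},
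\end{equation}
with $C_f$ independent of $m$. Fix $m$ and $N$, and take any sequence of pairs with $|x-y|\le N\sqrt\e$. After passing to a subsequence, Fatou's lemma bounds the denominator below by its value for the limiting kernel. The resulting estimates are therefore uniform over pairs. There are two cases.

If $x$ and $y$ lie in a compact subset of $\Omega$, the lower bound is $c_fm^{-d/2}e^{-q(N+C_f)^2/2m}$. Take $m=\lceil qN/\gamma\rceil$ and recall that $\ln\Lambda=\gamma^2/2q$. Then, as $N\to\infty$,
\begin{equation}\label{bulk}
\limsup_{\e\to0}\ln\frac{\phi(y)}{\phi(x)}\le\gamma N+o(N).
\end{equation}

If $x,y\in\partial\Omega$ and $d\ge2$, align $O$ with the normal at $x$. Take $f=f_1(\xi')f_2(\xi_d)$, where $f_2\in C_c(0,\infty)$, $\|f_2\|_2=1$ and $\ip{f_2}{\bar Kf_2}\ge\Lambda e^{-\eta^2}$. For even $m$, Jensen's inequality gives $\ip{f_2}{\bar K^mf_2}\ge\Lambda^me^{-\eta^2m}$. By (\ref{half}) the lower bound is
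\[
c_f\,m^{-(d-1)/2}\,e^{-q(N+C_f)^2/2m}\,\Lambda^me^{-\eta^2m}.
\]
Taking $m=2\lceil N/2\eta\rceil$ gives
\begin{equation}\label{tang}
\limsup_{\e\to0}\ln\frac{\phi(y)}{\phi(x)}\le(1+q/2)\,\eta N+o(N).
\end{equation}

Put $W=\sqrt\e\ln\phi$. Any two wall points are joined by a curve of bounded length in the wall. Chain (\ref{tang}) along it, and let $\e\to0$, $N\to\infty$ and $\eta\to0$ in that order. This shows that the oscillation of $W$ on $\partial\Omega$ tends to zero. For an interval the oscillation is zero by symmetry.

By (\ref{upper}), the points where $\phi=1$ approach the wall. With (\ref{har}) it follows that $W\to0$ uniformly on $\partial\Omega$. Now chain (\ref{bulk}) along a shortest segment from $x$ to the wall, using (\ref{har}) on an arbitrarily short final piece. This gives $W\ge-\gamma\delta-o(1)$ uniformly. Together with (\ref{upper}),
\begin{equation}\label{profile}
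u_j(x)=\Lambda_\e^j\exp\Big[-\frac{\gamma\delta(x)+o(1)}{\sqrt\e}\Big],\qquad n/2\le j\le n .
\end{equation}

\smallskip{\it Step 4: the force.}
Apply Lemma 3 with $x_0=x$ and $m=\lfloor s/\sqrt\e\rfloor$. Its error is at most $Ce^{-c/(s\sqrt\e)}\Lambda_\e^n$. For a small fixed $s$, this is $o(u_n(x))$ by (\ref{profile}). Therefore
\[
\sqrt\e\,\nabla\ln u_n(x)=\frac qs\,(\bar y-x)+o(1),
\]
where $\bar y$ is the mean of a probability density proportional to
\[
\chi(y)\exp\Big\{\e^{-1/2}\Big[-\frac{q|y-x|^2}{2s}-\gamma\delta(y)+o(1)\Big]\Big\}.
\]
We have $\delta(y)\ge\delta(x)-|y-x|$, with equality only on the segment from $x$ to its unique nearest wall point. For small $s$ the limiting exponent thus has the unique maximizer $y=x-(s\gamma/q)\nabla\delta(x)$, which lies where $\chi=1$. By Laplace's method $\bar y$ tends to this point. Hence $\sqrt\e\,\nabla\ln u_n\to-\gamma\nabla\delta(x)$, and (\ref{transfer}) proves (c). $\square$

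\medskip
In a box $Z_q$ factorizes, so each component of $F_q$ is the force for an interval. Part (c) therefore covers boxes too. For $q=1$ the direction of the force can be settled without any limit.

\head{Proposition.}{\it In a box, for every $\e>0$ and $n\ge1$, each component of $F_1$ points toward the corresponding midplane and vanishes only on it.}

\smallskip\noindent{\it Proof.}
Take $\Omega=(0,L)$. Then $p_\e(x,y)=\vartheta(y-x)+\vartheta(y+x)$, where $\vartheta$ is the $2L$-periodization of $g_\e$. It is even and strictly decreasing on $(0,L)$. The entropy of one step is $h(x)=-\frac12\int_{-L}^Lp_\e\ln p_\e\,dy$. Differentiating, putting $z=y+x$ and pairing $z$ with $-z$ gives
\[
h'(x)=\int_0^L|\vartheta'(z)|\,\ln\frac{\vartheta(z)+\vartheta(z-2x)}{\vartheta(z)+\vartheta(z+2x)}\,dz .
\]
For $0<x<L/2$, the point $z-2x$ is closer to $2L\mathbb Z$ than $z+2x$ is, so $h'(x)>0$. Also, $h'$ is odd about $L/2$.

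By the chain rule, $R_1=\sum_{j<n}P_{j\e}h$. Integration by parts shows that $(P_th)'$ is the Dirichlet heat evolution of $h'$ on $(0,L)$. By oddness, it is also the Dirichlet evolution on $(0,L/2)$, where it stays positive. $\square$

\medskip
The limiting Shannon force is nontrivial in every Lipschitz domain. Let $e_i$, $i\ge1$, be the nonconstant orthonormal Neumann eigenfunctions of $-\frac12\Delta$, with eigenvalues $\lambda_i$. Then
\[
\ell(\tau,\cdot)=\frac{\tau\,\sigma(\partial\Omega)}{|\Omega|}+\sum_{i\ge1}\frac{1-e^{-\lambda_i\tau}}{\lambda_i}\Big(\int e_i\,d\sigma\Big)e_i .
\]
If this were constant, every $\int e_i\,d\sigma$ would vanish. Then $\int p_t(x,y)\,\sigma(dy)$ would equal $\sigma(\partial\Omega)/|\Omega|$ for all $t$, whereas (\ref{gauss}) makes it tend to zero as $t\to0$. Since $\ell(\tau,\cdot)$ is real analytic, its gradient is nonzero almost everywhere.

As $\tau\to\infty$ the sum converges to a solution of $\frac12\Delta\ell_\infty=\sigma(\partial\Omega)/|\Omega|$ with $\frac12\partial_\nu\ell_\infty=1$. For a box of sides $L_i$ centred at the origin, $\ell_\infty=\sum_i2x_i^2/L_i$ up to a constant. The long-horizon force is then Hooke's law,
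\[
\lim_{\tau\to\infty}\lim_{\e\to0}\sqrt\e\,(F_1)_i=-4\kappa T_c\,x_i/L_i .
\]
For a ball of radius $r$, or a convex polytope circumscribed about it, $\ell_\infty=|x|^2/r$ and the limit is $-2\kappa T_c\,x/r$. These quadratic solutions are known from \cite{And20}.

The constant $\kappa$ can be made explicit. Substituting $w=rs$ in (\ref{kappa}) and integrating over $s$ gives $\sqrt{2\pi}\,\kappa=\int_\R K_0(|w|)\,e^w\ln(1+e^{-2w})\,dw$, where $K_0$ is the modified Bessel function. Folding onto $w>0$ and expanding the logarithm yields
\[
\sqrt{2\pi}\,\kappa=\frac53+\sum_{j\ge1}\frac{(-1)^{j+1}\,{\rm arccosh}(2j+1)}{2\,[j(j+1)]^{3/2}} .
\]

Our results concern paths of positions without drift, and do not cover inertial paths in phase space. We have not treated the range $\sqrt\e\ll|1-q|\ll1$. Nor have we treated $q>1$ for general corners or disconnected walls. The table collects the limits that connect the discretized and continuous theories.

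\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|l|l|l|}
\hline
{\bf Discretized theory} & {\bf Continuum force law} & {\bf Governed by}\\
\hline
$0<q<1$ & $F_q\to\dfrac{T_c}{1-q}\nabla\ln u(\tau/q,x)$ & survival probability\\
\hline
$q=1-\beta\sqrt\e$ & $\sqrt\e\,F_q\to-\dfrac{T_c\nabla v(\tau,x)}{1-\beta v(\tau,x)}$ & Robin heat flow\\
\hline
$q=1$ & $\sqrt\e\,F_1\to-\kappa T_c\nabla\ell(\tau,x)$ & local time on the wall\\
\hline
$q>1$ & $\sqrt\e\,F_q\to\dfrac{T_c\sqrt{2q\ln\Lambda_q}}{q-1}\nabla\delta(x)$ & distance to the wall\\
\hline
\end{tabular}
\end{table}

\end{document}
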